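# Supersolid Phase of the Charged Lattice Bose Gas: A Proof at Half Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional lattice Bose gas with long-range Coulomb interactions is studied by rigorous methods, both as a link-current model and as a quantum rotor Hamiltonian. At half filling, with the on-site repulsion close enough to its stability threshold, we prove that checkerboard order and phase coherence coexist on an open set of couplings. In the link-current model this supersolid lies between a checkerboard insulator and a uniform superconductor, so there are at least two transitions. Superconductivity at large hopping is proved at every filling in both models.

---

A supersolid breaks two symmetries at once. Its density is spontaneously modulated, which is diagonal long range order (DLRO), and its phase is coherent, which is off diagonal long range order (ODLRO). The possibility was discussed by Leggett [1], and mean field theory produces such phases in lattice gases [2] and Josephson arrays [3]. Van Otterlo and Wagenblast [4] found one by Monte Carlo methods, at and near half filling, in a link-current model with nearest neighbor repulsion. Simulations of boson Hubbard models have since given much further evidence [5]. Sørensen and Roddick (SR) [6] took up the $1/r$ interaction. At the coupling they simulated they saw a supersolid at filling 7/16, but at half filling only one first order transition. Rigorous work has treated the two orders separately. ODLRO is known for hard-core bosons at half filling [7,8], also with an imposed staggered potential [9], for rotors at integer filling [10], and for the Villain model [11]. A proof for the dilute hard-sphere gas has appeared recently [12]. Checkerboard order is known for classical lattice Coulomb gases [13]. We know of no proof that the two orders coexist in any of the models of Refs. [3–6].

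Here we give such a proof for the model of SR and for the quantum Hamiltonian behind it. Integer filling serves as a reference system. At half filling, a comparison with this reference shows that the charge order survives to arbitrarily large hopping, provided the interaction is soft enough at $(\pi,\pi)$. At arbitrary filling we show that phase coherence is present above a hopping that does not depend on this softness. The two regions therefore overlap. In particular, the single transition seen by SR cannot persist for all Coulomb couplings.

We work on an $L\times L$ torus, with $L$ even. The large-occupancy (rotor) form of the boson Hubbard model is

$$
H=\frac12\sum_{\mathbf r,\mathbf r'}q_{\mathbf r}\,u(\mathbf r-\mathbf r')\,q_{\mathbf r'}-t\sum_{\langle \mathbf r,\mathbf r'\rangle}\cos(\theta_{\mathbf r}-\theta_{\mathbf r'}).\tag{1}
$$

Here $q_{\mathbf r}=n_{\mathbf r}-n_0$, the integer $n_{\mathbf r}$ is conjugate to $\theta_{\mathbf r}$, and $n_0$ is the filling. The ensemble is canonical, $\sum_{\mathbf r}q_{\mathbf r}=0$, so the $\mathbf k=0$ component of $u$ may be chosen freely. For $\mathbf k\neq0$ we take $u_{\mathbf k}=U+e^{*2}G_{\mathbf k}$. The Coulomb potential is either the Ewald sum $G_{\mathbf k}=\sum_{\mathbf r\ne0}e^{i\mathbf k\cdot\mathbf r}/|\mathbf r|$ or the lattice Green's function $G_{\mathbf k}=2\pi/\sqrt{\epsilon_{\mathbf k}}$, where $\epsilon_{\mathbf k}=4-2\cos k_x-2\cos k_y$. Both are smallest at $\mathbf Q=(\pi,\pi)$, and we write

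$$
u_{\mathbf k}=\gamma+w_{\mathbf k},\qquad \gamma=u_{\mathbf Q}.
$$

Stability requires $\gamma>0$. For the Ewald form $\gamma=U-Me^{*2}$, where $M=1.6155\ldots$ is the Madelung constant.

Only two properties of the interaction will be used. The first is that, for some $a,b>0$,

$$
a\,\epsilon_{\mathbf k-\mathbf Q}\le w_{\mathbf k}\le b/\sqrt{\epsilon_{\mathbf k}}.\tag{2}
$$

For the lattice Green's function this follows from the convexity of $\epsilon^{-1/2}$, since $\epsilon_{\mathbf k-\mathbf Q}=8-\epsilon_{\mathbf k}$. The Ewald sum equals $2\pi^{-1/2}\int_0^\infty[\vartheta_s(k_x)\vartheta_s(k_y)-1]\,ds$, with $\vartheta_s(k)=\sum_ne^{-s^2n^2+ink}$. Jacobi's product gives $\vartheta_s(k)\ge\vartheta_s(\pi)[1+(1+\cos k)/\cosh s^2]$, and hence the lower bound. Poisson summation gives $\vartheta_s(k)\le{\rm const}\cdot s^{-1}e^{-k^2/4s^2}$ for $s\le1$ and $|k|\le\pi$, and hence the upper bound.

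The second property is reflection positivity [13]. Cut the torus into two halves through bonds, and let $\bar{\mathbf r}$ be the mirror image of $\mathbf r$. Then $u$ is a limit, at all $\mathbf k\ne0$, of interactions for which $u(\mathbf r-\bar{\mathbf r}')$ is a positive semidefinite matrix on one half. To see this, screen the potential with a parameter $\mu\to0$ and use

$$
\frac{e^{-\mu r}}{r}=\int\frac{d^2p}{2\pi}\frac{e^{ip_1y-|x|\sqrt{p^2+\mu^2}}}{\sqrt{p^2+\mu^2}},\qquad
\frac1{\sqrt{\epsilon+\mu^2}}=\frac2\pi\int_0^\infty\frac{dp}{\epsilon+\mu^2+p^2}.
$$

At fixed $k_y$ and for $0<x<L$, either periodic potential is a positive mixture of the functions $z^x+z^{L-x}$ with $0<z<1$. Each of these gives a positive semidefinite matrix. The nearest neighbor repulsion of Ref. [4] also has both properties, so our results cover it too.

The link-current model [14] has divergence-free fields $J=(J^x,J^y,q)$ on an $L\times L\times L_\tau$ torus, with $J^x$, $J^y$ and $q+n_0$ integers. Its action is

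$$
\mathcal S(J)=\frac1{2K}\sum_{\mathbf r,\tau}\left[(J^x)^2+(J^y)^2\right]+\frac\delta2\,(q,uq),\tag{3}
$$

where scalar products of space-time fields include the sum over $\tau$. The partition function is ${\rm Tr}\,(T_qT_\theta)^{L_\tau}$, with

$$
T_q=e^{-\frac\delta2\sum q_{\mathbf r}u(\mathbf r-\mathbf r')q_{\mathbf r'}},\qquad
T_\theta=\prod_{\langle\mathbf r,\mathbf r'\rangle}v(\theta_{\mathbf r}-\theta_{\mathbf r'}),\qquad
v(\theta)=\sum_{n}e^{-n^2/2K+in\theta}>0.\tag{4}
$$

We need two cases of Eq. (3).

- The *SR model* has $\delta=1/K$ and $L_\tau=L$. The simulations of Ref. [6] used $U=1$ and $e^{*2}=1/2$.
- The *quantum limit* is $\delta\to0$ with $e^{-1/2K}=\delta t/2$ and $\beta=\delta L_\tau$ fixed, followed by $\beta\to\infty$. Here $v=1+\delta t\cos\theta+O(\delta^4)$, and Trotter's formula gives the ground state of Eq. (1).

Charge order is measured by the structure factor $S_{\mathbf k}=L^{-2}\langle|q_{\mathbf k}|^2\rangle$, where $q_{\mathbf k}=L^{-1}\sum_{\mathbf r}e^{i\mathbf k\cdot\mathbf r}q_{\mathbf r}$ at one time. The stiffness of the SR model is $\rho=\langle W^2\rangle/L$, where $W=L^{-1}\sum J^x$ is the winding number. ODLRO is measured by $\Gamma(\mathbf r,\mathbf r')=\langle\cos(\theta_{\mathbf r}-\theta_{\mathbf r'})\rangle$.

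Below, $c$, $C$, $K_1$ and $K_2$ are positive constants that depend only on $a$ and $b$, and in particular not on $\gamma$. The values of $c$ and $C$ may change from line to line. All statements hold for $L$ sufficiently large at fixed couplings.

**Theorem 1.** *In the SR model with $0<\gamma\le1$:*

*(a) At half filling, if $\gamma\le e^{-C(1+K)}$, then $S_{\pi,\pi}\ge e^{-C(1+K)}$.*

*(b) At half filling, if $K\le K_1$, then $\rho\le e^{-cL}$.*

*(c) At any filling, if $K\ge K_2$, then $\rho\ge K/2$, and $\Gamma(\mathbf r,\mathbf r')\ge e^{-C/K}$ for all $\mathbf r,\mathbf r'$.*

*(d) At any filling, if $K\ge C[1+\ln(1/\gamma)]$, then $S_{\mathbf k}\le CK/(\gamma L^2)$ for all $\mathbf k$.*

**Theorem 2.** *In the ground state of Eq. (1) with $0<\gamma\le1$:*

*(a) At half filling, if $\gamma\le e^{-C(1+\sqrt t)}$, then $S_{\pi,\pi}\ge e^{-C(1+\sqrt t)}$.*

*(b) At any filling, $L^{-4}\sum_{\mathbf r,\mathbf r'}\Gamma(\mathbf r,\mathbf r')\ge1-C/\sqrt t$.*

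For small $\gamma$ the half-filled SR model therefore has the following phases.

| Range of $K$ | $S_{\pi,\pi}$ | $\rho$ | Phase |
|---|---|---|---|
| $K\le K_1$ | $>0$ | $0$ | checkerboard insulator |
| $K_2\le K\le c\ln(1/\gamma)$ | $>0$ | $>0$ | supersolid |
| $K\ge C\ln(1/\gamma)$ | $0$ | $>0$ | uniform superconductor |

With $U=1$ and the Ewald potential, this applies on an interval of $e^{*2}$ just below $1/M\simeq0.619$. The half-filled quantum ground state is supersolid for $C\le t\le c\ln^2(1/\gamma)$.

We first collect three general tools. Let $\mathcal L$ be the lattice of allowed currents at $n_0=0$. The currents at any other filling form a coset $j+\mathcal L$. For an arbitrary real link field $j$ put $Z(j)=\sum_{J\in j+\mathcal L}e^{-\mathcal S(J)}$, and let $\langle\cdot\rangle_j$ be the corresponding average. Poisson summation gives $Z(j)\le Z(0)$. If $\ell$ is a unit current along a spatial path from $\mathbf r$ to $\mathbf r'$, then

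$$
\Gamma(\mathbf r,\mathbf r')=Z(j+\ell)/Z(j)=Z(j-\ell)/Z(j).\tag{5}
$$

The two signs agree because $T_q$ and $T_\theta$ are real and symmetric in the charge basis.

The second tool is the *reflection principle* [13,15]. For a field $f$ on the sites and a cut, let $f^\pm$ be the two mirror-symmetric fields that agree with $f$ on one half. Suppose that a positive function $\mathcal Z$ obeys $\mathcal Z(f)^2\le\mathcal Z(f^+)\mathcal Z(f^-)$ for every cut, and that it equals $\mathcal Z(0)$ on constant fields. Then $\mathcal Z(f)\le\mathcal Z(0)$. Indeed, among the fields with values in the range of $f$, take a maximizer with the fewest bonds joining unequal values. If it had such a bond, a cut through that bond would produce a maximizer with fewer.

The third tool converts susceptibilities into structure factors, in the manner of Refs. [7,8]. Let $D(\tau)=\langle q_{\mathbf k}(\tau)q_{-\mathbf k}(0)\rangle$ and $\chi_{\mathbf k}=\sum_\tau D(\tau)$. Let $\kappa$ be an upper bound on $-(\ln v)''$, and put $g=\sqrt{\kappa/\delta}$. Since $v\propto\sum_ne^{-K(\theta-2\pi n)^2/2}$, we may take $\kappa=K$, so that $g=K$ in the SR model. In the quantum limit we may take $\kappa=\delta t[1+o(1)]$, so that $g\to\sqrt t$. In both cases $\delta L_\tau\ge L/g$. We claim that, at any filling and for any stable interaction,

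$$
\chi_{\mathbf k}\le\frac1{\delta\,\bar u}\quad\Longrightarrow\quad L^2S_{\mathbf k}\le g\left(\sqrt{8/\bar u}+\frac1{L\bar u}\right).\tag{6}
$$

To prove this, let $h$ be a real field on the spatial links $e$ of one time slice. Then $\langle e^{i(h,J)}\rangle$ is the average of $\prod_ev(\nabla_e\theta+h_e)/v(\nabla_e\theta)$ over the phases of that slice. Their distribution is positive, being $T_\theta$ times the diagonal kernel of a positive operator. Expansion to second order in $h$ gives $\langle(h,J)^2\rangle\le\kappa|h|^2$. By the continuity equation,

$$
D(0)-D(1)=\tfrac12\langle|q_{\mathbf k}(1)-q_{\mathbf k}(0)|^2\rangle\le\tfrac12\kappa\epsilon_{\mathbf k}\le4\kappa.
$$

The operator $T_q^{1/2}T_\theta T_q^{1/2}$ is positive, so $D$ is a positive sum of exponentials on $0\le\tau\le L_\tau$. It is thus nonnegative and convex, and $D(\tau)\ge D(0)-4\kappa\tau$. Summing over $0\le\tau<n$ gives $D(0)\le\chi_{\mathbf k}/n+2\kappa(n-1)$. We choose $n=\min(L_\tau,\lceil\sqrt{\chi_{\mathbf k}/2\kappa}\,\rceil)$ and obtain $D(0)\le\sqrt{8\kappa\chi_{\mathbf k}}+\chi_{\mathbf k}/L_\tau$. This implies Eq. (6).

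*Integer filling.* The following lemma compares integer filling with all other fillings.

**Lemma.** *Let $\mathcal S\le\tilde{\mathcal S}$ be positive definite quadratic forms, with lattice sums $Z$ and $\tilde Z$. Let $X$ be a real linear function of $J$, and put $\sigma^2=\langle X^2\rangle_0$ and $\Delta=\langle X^2\rangle_j-\sigma^2$. Then $\Delta\ge0$, and for all real $j$ and $\ell$,*

$$
Z(j)^2\tilde Z(\ell)^2\le Z(j+\ell)\,Z(j-\ell)\,\tilde Z(0)^2.\tag{7}
$$

*If $X$ takes values in $\mathbb Z+\frac12$ on $j+\mathcal L$, then*

$$
\Delta\ge\pi^{-2}e^{-2\pi^2\sigma^2}.\tag{8}
$$

The bound $\Delta\ge0$, and Eq. (7) for $\tilde{\mathcal S}=\mathcal S$, are due to Regev and Stephens-Davidowitz [16]. We follow their proof, which doubles the variables as in Ginibre's inequality [17]. Their inequalities were applied to height and spin models in Ref. [18]. The new ingredient is Eq. (8), which was suggested by the uniqueness arguments of Ref. [19].

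*Proof.* For $J'\in j+\mathcal L$ and $J\in\ell+\mathcal L$ put $P=J'+J$ and $R=J'-J$. The pair $(P,R)$ runs once over the union of the sets $(j+\ell+\mathcal C)\times(j-\ell+\mathcal C)$, where $\mathcal C$ ranges over the classes of $\mathcal L/2\mathcal L$. Its weight is

$$
\exp\left[-\tfrac14(\mathcal S+\tilde{\mathcal S})(P)-\tfrac14(\mathcal S+\tilde{\mathcal S})(R)+\tfrac12(\tilde{\mathcal S}-\mathcal S)(P,R)\right],
$$

where the last term is the associated bilinear form. This is a positive semidefinite kernel in $P$ and $R$. Hence $Z(j)\tilde Z(\ell)=B(j+\ell,j-\ell)$ for a positive semidefinite kernel $B$, and $B(j,j)=Z(j)\tilde Z(0)$. The Schwarz inequality for $B$ is Eq. (7).

Now take $\ell=0$ and $\tilde{\mathcal S}=\mathcal S$. Given the class $\mathcal C$, the variables $P$ and $R$ are independent and identically distributed. If $\bar X$ is their common conditional mean of $X$, then

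$$
\Delta=\langle X(P)X(R)\rangle=\langle\bar X^2\rangle\ge0.
$$

Let $\phi(s)=\langle e^{isX}\rangle_j$ and $\psi(s)=\langle e^{isX}\rangle_0$. The function $\psi$ is real and even. Conditioning on $\mathcal C$ again,

$$
|\phi'\psi-\phi\psi'|=\left|\langle X(P)e^{isX(R)}\rangle\right|\le\langle|\bar X|\rangle\le\sqrt\Delta .
$$

The same construction at $j=0$ gives

$$
\psi(2s)=\langle e^{isX(P)}e^{-isX(R)}\rangle\ge|\langle e^{isX(P)}\rangle|^2=\psi(s)^4 .
$$

Iterating, $\psi(s)\ge\lim_n\psi(2^{-n}s)^{4^n}=e^{-s^2\sigma^2/2}$. Thus $|(\phi/\psi)'|\le\sqrt\Delta\,e^{\pi^2\sigma^2}$ on $[0,\pi]$. The ratio $\phi/\psi$ equals 1 at $s=0$. If $X\in\mathbb Z+\frac12$, it is purely imaginary at $s=\pi$. Therefore $1\le\pi\sqrt\Delta\,e^{\pi^2\sigma^2}$, which is Eq. (8). ∎

We need two estimates for the reference system. The first concerns the density. Consider any interaction with $u'_{\mathbf k}\ge\gamma+w_{\mathbf k}/2$. Completing the square in $Z(j)\le Z(0)$ gives $\langle e^{(h,q)}\rangle_0\le e^{(h,u'^{-1}h)/2\delta}$, and so $\chi_{\mathbf k}\le1/(\delta u'_{\mathbf k})$. For $\mathbf k\ne\mathbf Q$ we have $|\mathbf k-\mathbf Q|\ge2\pi/L$, and Eqs. (2) and (6) yield $L^2S_{\mathbf k}\le Cg/|\mathbf k-\mathbf Q|$. At fixed $\gamma$ the term $\mathbf k=\mathbf Q$ is $O(gL^{-2})$. Hence

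$$
\langle q_{\mathbf r}^2\rangle_0=\sum_{\mathbf k}S_{\mathbf k}\le Cg.\tag{9}
$$

The second estimate concerns the phase. Let $\tilde H$ be Eq. (1) with $n_0=0$ and the interaction $\tilde u_{\mathbf k}=C/\sqrt{\epsilon_{\mathbf k}+L^{-2}}$. We choose $C$ so that $\tilde u_{\mathbf k}\ge u_{\mathbf k}$ for $\mathbf k\ne0$. The canonical constraint can be dropped here. Without it the ground state is unique and positive as a function of the phases, so it is invariant under global rotations and has zero charge.

We apply the method of Refs. [7,8]. Write the hopping term, up to a constant, as $\frac t2\sum_e[(\nabla_e\cos\theta)^2+(\nabla_e\sin\theta)^2]$. Define $\tilde H(f)$ by replacing $\cos\theta_{\mathbf r}$ with $\cos\theta_{\mathbf r}-f_{\mathbf r}$. Reflect one half of the torus onto the other, and reverse the signs of its $n$ and $\theta$. Then

$$
\tilde H(f)=H_1\otimes1+1\otimes H_2-\sum_iO_{1i}\otimes O_{2i}.
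$$

The operators $O$ are $\sqrt t(\cos\theta_{\mathbf r}-f_{\mathbf r})$ and $i\sqrt t\sin\theta_{\mathbf r}$ along the cut, together with real linear combinations of the $n_{\mathbf r}$. All of these operators are real in the charge basis. For such operators, ${\rm Tr}\,e^{-\beta\tilde H(f)}$ is at most the geometric mean of the two traces built from one half only [7]. The reflection principle then shows that the ground state energy is smallest at $f=0$.

Let $c_{\mathbf k}$ be the Fourier transform of $\cos\theta_{\mathbf r}$, and let $p_{\mathbf k}=\langle c_{\mathbf k}^\dagger c_{\mathbf k}\rangle$. Second order perturbation theory in $f$ and the double commutator identity give, respectively,

$$
\langle c_{\mathbf k}^\dagger(\tilde H-E_0)^{-1}c_{\mathbf k}\rangle\le\frac1{2t\epsilon_{\mathbf k}},\qquad
\langle c_{\mathbf k}^\dagger(\tilde H-E_0)c_{\mathbf k}\rangle=\frac1{2L^2}\sum_{\mathbf k'}\tilde u_{\mathbf k-\mathbf k'}\,p_{\mathbf k'}\equiv d_{\mathbf k}.
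$$

In the second formula we used the fact that sines and cosines have the same correlations. This fact also gives $L^{-2}\sum p_{\mathbf k}=\frac12$. By the Schwarz inequality $p_{\mathbf k}^2\le d_{\mathbf k}/(2t\epsilon_{\mathbf k})$, and so

$$
\Big(\frac1{L^2}\sum_{\mathbf k\ne0}p_{\mathbf k}\Big)^2\le\frac1{2t}\Big(\frac1{L^2}\sum_{\mathbf k\ne0}\epsilon_{\mathbf k}^{-3/4}\Big)\Big(\frac1{L^2}\sum_{\mathbf k\ne0}\epsilon_{\mathbf k}^{-1/4}d_{\mathbf k}\Big)\le\frac Ct .
$$

The last step uses $L^{-2}\sum_{\mathbf k\neq 0}\epsilon_{\mathbf k}^{-1/4}\tilde u_{\mathbf k-\mathbf k'}\le C$, which is Hölder's inequality with exponents 3 and 3/2. The phase correlation of $\tilde H$ therefore obeys

$$
L^{-4}\sum_{\mathbf r,\mathbf r'}\tilde\Gamma(\mathbf r,\mathbf r')=2L^{-2}p_0\ge1-C/\sqrt t.\tag{10}
$$

*Half-integer filling.* Here we may take $j$ to be the static checkerboard $q_{\mathbf r}=\frac12(-1)^{\mathbf r}$, where $(-1)^{\mathbf r}=e^{i\mathbf Q\cdot\mathbf r}$. At $\gamma=0$ this shift costs no action, so the half-filled system is the integer-filled one displaced by a checkerboard. We must show that the displacement stays pinned for small $\gamma>0$, although the charges fluctuate over many integers. The effect is related to the smoothness of three-dimensional height models at all temperatures [20].

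We begin by bounding the modes $\mathbf k\ne\mathbf Q$, working first with a screened potential. Let $\mathcal Z(f)$ be the partition function in which $q_{\mathbf r\tau}$ is replaced by $q_{\mathbf r\tau}-(-1)^{\mathbf r}f_{\mathbf r\tau}$ in the term $(q,wq)$ only. Since $w_{\mathbf Q}=0$, we have $\mathcal Z(f)=\mathcal Z(0)$ whenever $f$ depends on $\tau$ alone.

Reflect the currents of one half onto the other half and reverse their sign. This preserves the allowed values $q\in\mathbb Z+\frac12$. The continuity equation and neutrality now require only that the two halves have the same currents through the cut and the same total charge at each time. Given these data, the halves are coupled by the exponential of a positive semidefinite bilinear form. The Schwarz inequality gives $\mathcal Z(f)^2\le\mathcal Z(f^+)\mathcal Z(f^-)$.

The reflection principle, applied to the time sequences $f_{\mathbf r}$, gives $\mathcal Z(f)\le\mathcal Z(0)$. After removing the screening, this reads

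$$
\langle e^{(h,q)}\rangle_j\le e^{(h,w^{-1}h)/2\delta}\tag{11}
$$

for every $h$ with no component at $\mathbf Q$, where $w^{-1}$ is taken to vanish at $\mathbf k=0$. Hence $\chi_{\mathbf k}\le1/(\delta w_{\mathbf k})$. By Eqs. (2) and (6), for every radius $k_0$,

$$
\sum_{0<|\mathbf k-\mathbf Q|\le k_0}S_{\mathbf k}\le Cgk_0.\tag{12}
$$

The usual sum rule would now compare $q^2\ge\frac14$ with a bound of order $g$, and this fails in the superconducting regime. We use instead the free energy difference between the two fillings,

$$
F(u)=\frac1{\delta L_\tau L^2}\ln\frac{Z(0)}{Z(j)}\ge0,
$$

regarded as a function of the interaction. Its variation is $dF=\frac12\sum_{\mathbf k}(S_{\mathbf k}-S^0_{\mathbf k})\,du_{\mathbf k}$, where $S^0_{\mathbf k}$ refers to integer filling. It has three properties.

1. $F$ is nondecreasing in $u$. This is the bound $\Delta\ge0$ for the real and imaginary parts of $q_{\mathbf k}$.

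2. For $u'\ge\gamma+w/2$ and any constant $\lambda>0$, we have $F(u'+\lambda)\ge\lambda\Delta_*/2$, where $\Delta_*=\pi^{-2}e^{-Cg}$. Indeed, the derivative in $\lambda$ is $\frac12(\langle q_{\mathbf r}^2\rangle_j-\langle q_{\mathbf r}^2\rangle_0)$, which is at least $\Delta_*/2$ by Eqs. (8) and (9).

3. $F(u)\le\gamma/8$. Indeed, pairing $J$ with $-J$ gives $Z(j)\ge e^{-\mathcal S(j)}Z(0)$, and $\mathcal S(j)=\delta L_\tau L^2\gamma/8$.

Let $\Pi$ be the indicator function of $|\mathbf k-\mathbf Q|\le k_0$, and put $\lambda=2ak_0^2/\pi^2$. Outside this disk $w_{\mathbf k}\ge2\lambda$. Thus $u+\lambda\Pi\ge\gamma+w/2+\lambda$ at every $\mathbf k\neq0$, and the first two properties give

$$
F(u+\lambda\Pi)\ge\lambda\Delta_*/2 .
$$

On the other hand, adding $\lambda\Pi$ can only decrease $Z(0)$, while Jensen's inequality bounds the decrease of $Z(j)$. With the third property,

$$
F(u+\lambda\Pi)\le\frac\gamma8+\frac\lambda2\sum_{|\mathbf k-\mathbf Q|\le k_0}S_{\mathbf k}.
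$$

Combining these two bounds with Eq. (12), we find

$$
S_{\pi,\pi}\ge\Delta_*-Cgk_0-\frac{\pi^2\gamma}{8ak_0^2}.\tag{13}
$$

Choose $k_0=\Delta_*/[4C(1+g)]$. Then $S_{\pi,\pi}\ge\Delta_*/2$ whenever $\gamma\le2ak_0^2\Delta_*/\pi^2$. Both $\Delta_*/2$ and this threshold are at least $e^{-C(1+g)}$ for a suitable $C$. Setting $g=K$ proves Theorem 1(a). The estimates are uniform in the quantum limit, where $g\to\sqrt t$, so Theorem 2(a) follows as well.

Next we show that the SR model is insulating at small $K$. There are two kinds of defect in the checkerboard.

The first is a spatial link that carries current. Requiring this on a given link multiplies $T_\theta$ by $(v-1)/v$, whose modulus is at most $Ce^{-1/2K}$ for $K\le1$. By Hölder's inequality for traces, $n$ given links all carry current with probability at most $(Ce^{-1/2K})^n$.

The second is a bond on which $q_{\mathbf r\tau}+q_{\mathbf r+\hat x,\tau}\ne0$. This sum is an integer. Fix $n$ such bonds and the signs of their sums, and let $(h,q)$ be $s$ times the signed total. Since $|1+e^{ik_x}|^2\le w_{\mathbf k}/a$, we have $(h,w^{-1}h)\le s^2n/a$. Equation (11) with $s=a/K$, followed by a sum over the signs, bounds the probability of these $n$ defects by $(2e^{-a/2K})^n$.

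Now add to $J$ its translate by $\hat x$. The result is an integer divergence-free field with winding number $2W$. If $W\ne0$, its support contains a cycle that winds around the torus, and hence a path of $L$ distinct links. There are at most $L^36^L$ such paths. Each temporal link of the path is a defect of the second kind. For each spatial link, either the link or its translate is a defect of the first kind. The path thus produces at least $L/2$ defects of the second kind or at least $L/4$ distinct defects of the first. Therefore

$$
{\rm Prob}(W\ne0)\le L^36^L\left[(2e^{-a/2K})^{L/2}+2^L(Ce^{-1/2K})^{L/4}\right],
$$

which is exponentially small for $K\le K_1$. Hölder's inequality also gives $\langle(J^x)^4\rangle\le\max|v''''/v|\le C$, so $\langle W^4\rangle\le CL^8$. The Schwarz inequality now yields Theorem 1(b).

*Off half-filling.* The remaining arguments hold for every $n_0$, including $n_0=\frac12$. Equations (5) and (7) give

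$$
\Gamma(\mathbf r,\mathbf r';n_0,u)\ge\Gamma(\mathbf r,\mathbf r';0,\tilde u)\qquad\text{whenever }\tilde u\ge u.\tag{14}
$$

Thus integer filling is the least coherent of all fillings. In the quantum limit, Eqs. (10) and (14) prove Theorem 2(b). Particle-hole symmetry was needed only for the reference system.

For the SR model we expand in vortex loops, following Refs. [11,21]. The expansion must be uniform in $0<\gamma\le2$ and in the filling. Let $\partial$ be the lattice curl, which maps plaquette fields to link fields. Let $\mathcal V$ be its range, and let $\mathcal L_0$ be the image of the integer plaquette fields. Each winding sector is a coset of $\mathcal L_0$.

Split any link field as $j=j_\parallel+j_\perp$, where $j_\parallel\in\mathcal V$ and $j_\perp$ is orthogonal to $\mathcal V$ with respect to $\mathcal S$. The weight of the coset $j+\mathcal L_0$ is

$$
Z_0(j)=e^{-\mathcal S(j_\perp)}\Theta(j_\parallel),\qquad\Theta(Y)=\sum_{J\in Y+\mathcal L_0}e^{-\mathcal S(J)} .
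$$

By Poisson summation, $\Theta(\partial\alpha)\propto\sum_m\mathbb E\,e^{2\pi i(m,\alpha+A)}$. Here $m$ runs over the integer plaquette fields orthogonal to $\ker\partial$, and $A$ is the Gaussian field on $(\ker\partial)^\perp$ with weight $e^{-\mathcal S(\partial A)}$.

The temporal part of $\partial A$ involves only spatial differences, and $u_{\mathbf k}\epsilon_{\mathbf k}\le C$. Hence $\mathcal S(\partial A)\le C|A|^2/K$, despite the Coulomb singularity. We may therefore subtract a multiple of the identity, of order $K$, from the covariance of $A$. This leaves a nondegenerate Gaussian field $A'$ and produces a factor $e^{-\nu|m|^2}$, with $\nu=cK$.

The kernel of $\partial$ is spanned by the boundaries of cubes and by three constant fields. Orthogonality to the cubes says that $m$ consists of closed loops on the dual lattice. Orthogonality to the constants is imposed by averaging over a constant field $A_0\in[0,1]^3$. Thus

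$$
\Theta(\partial\alpha)\propto\mathbb E\,\Xi(\alpha+A'+A_0),\qquad\Xi(A)=\sum_{m\ {\rm closed}}e^{-\nu|m|^2+2\pi i(m,A)} .
$$

The connected components of $m$ form a polymer gas, with activities of modulus at most $e^{-\nu|m|_1}$. At most $C^n$ polymers with $|m|_1=n$ contain a given plaquette.

We use the Kotecký–Preiss theorem [22] in the following form. Suppose the activities $\zeta$ obey $\sum_{m'\text{ touching }m}|\zeta(m')|e^{|m'|_1}\le|m|_1$ for every polymer $m$. Then the cluster series for the logarithm of the partition function converges absolutely, and the clusters touching $m$ contribute at most $|m|_1$ in total modulus. For large $K$ the hypothesis holds even for $|\zeta|=e^{-\nu|m|_1/2}$. Consequently

$$
\ln\Xi(A)=\sum_Xz_X\cos2\pi(m_X,A),\qquad\sum_{X\ni p}|z_X|\,e^{\nu|X|/2}\le C\tag{15}
$$

for every plaquette $p$. Here $X$ now denotes a cluster, $m_X$ is the sum of its polymers, and $|X|$ is the sum of their $\ell^1$ norms. The coefficients $z_X$ are real and translation invariant.

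Clusters with $|X|\ge L/4$ contribute at most $\varepsilon_L=CL^3e^{-\nu L/8}$. Any smaller cluster lies in a contractible box of side at most $|X|+2$. Its loops span a surface inside that box. Hence $(m_X,A)=(s_X,\partial A)$ for an integer link field $s_X$ in the box, with $|s_X|_1\le C|X|^2$. Up to a constant, and up to a factor between $e^{-\varepsilon_L}$ and $e^{\varepsilon_L}$, the function $\Theta$ therefore equals

$$
\Theta_*(Y)=\mathbb E\,e^{V(Y+\partial A')},\qquad V(J)=\sum_{|X|<L/4}z_X\cos2\pi(s_X,J).\tag{16}
$$

The potential $V$ is defined for all real link fields and is periodic under integer ones. Since $(s_X,f)^2\le|s_X|_1\sum_e|s_X(e)|f_e^2$, Eq. (15) bounds its second derivative in any direction $f$:

$$
|V''(f,f)|\le4\pi^2\sum_X|z_X|(s_X,f)^2\le\eta|f|^2,\qquad\eta=Ce^{-cK}.\tag{17}
$$

Let $\ell$ be any integer link field. By periodicity, shifting the argument of $V$ by $\pm\ell_\parallel$ is the same as shifting it by $\mp\ell_\perp$. Apply Jensen's inequality to the two ratios $\Theta_*(j_\parallel\pm\ell_\parallel)/\Theta_*(j_\parallel)$ and multiply the results. The first order terms cancel, and Eq. (17) gives

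$$
\frac{Z_0(j+\ell)\,Z_0(j-\ell)}{Z_0(j)^2}\ge\exp\left[-2\mathcal S(\ell_\perp)-\eta|\ell_\perp|^2-4\varepsilon_L\right].\tag{18}
$$

For the stiffness, take $\ell$ to be a loop that winds once in the $x$ direction. Then $\ell_\perp$ is the uniform flow $J^x=L^{-2}$. The exponent in Eq. (18) is $-c_L$, with $c_L=(K^{-1}+\eta)/L+4\varepsilon_L$. At fixed winding in the $y$ direction, the sequence ${\rm Prob}(W)\,e^{c_LW^2/2}$ is thus log-convex. It is even by reflection symmetry, and hence nondecreasing in $|W|$. It follows that $\langle W^2\rangle$ is at least the second moment of the discrete Gaussian $e^{-c_LW^2/2}$, which is $[1-o(1)]/c_L$. This gives $\rho\ge K/2$ for $K\ge K_2$.

For $\Gamma$, take $\ell$ to be a shortest path from $\mathbf r$ to $\mathbf r'$. By Eq. (14) it suffices to treat integer filling with $u$ replaced by $u+1$, and then $|\ell_\perp|^2\le2K\mathcal S(\ell_\perp)$. The field $\ell_\perp$ minimizes $\mathcal S$ among fields with the same divergence and the same mean as $\ell$. Fourier transformation gives

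$$
2K\mathcal S(\ell_\perp)\le\frac1L+\frac4{L^3}\sum_{\mathbf k\ne0,\,\omega}\frac1{\epsilon_{\mathbf k}+(2-2\cos\omega)/u_{\mathbf k}}
\le\frac1L+\frac C{L^2}\sum_{\mathbf k\ne0}\left(\frac1{L\epsilon_{\mathbf k}}+\sqrt{\frac{u_{\mathbf k}}{\epsilon_{\mathbf k}}}\right)\le C,
$$

because $|\mathbf k|^{-3/2}$ is integrable in two dimensions. Take the square root of Eq. (18), multiply by $Z_0(j)$, and sum over winding sectors with the Schwarz inequality. By Eq. (5) the result is $\Gamma\ge e^{-C/K}$. This completes the proof of Theorem 1(c).

Finally, suppose that $2\eta\le\gamma/K$, as is the case under the hypothesis of Theorem 1(d). The covariance of $\partial A'$ is at most $K/\gamma$. By Eq. (17), the integrand of $\Theta_*(Y)e^{-\eta|Y|^2}$ is then jointly log-concave in $Y$ and $\partial A'$. Marginals of log-concave functions are log-concave [23], so $\ln\Theta_*(Y)-\eta|Y|^2$ is concave on $\mathcal V$.

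Let $h$ be a real field on the temporal links of one time slice, with zero spatial mean, and put $Y=-Ku^{-1}h$. In a winding sector $j+\mathcal L_0$, completing the square gives

$$
\langle e^{(h,q)}\rangle=e^{\mathcal S(Y)}Z_0(j+Y)/Z_0(j).
$$

The field $j_\perp$ is a uniform spatial flow and is orthogonal to $Y_\perp$. Hence $\mathcal S(j_\perp+Y_\perp)\ge\mathcal S(j_\perp)$.

A translation changes $j_\parallel$ by an element of $\mathcal L_0$, so the gradient of $\Theta_*$ at $j_\parallel$ is translation invariant. It therefore vanishes on $Y_\parallel$, whose spatial translates sum to zero. Concavity now gives $\Theta_*(j_\parallel+Y_\parallel)\le e^{\eta|Y_\parallel|^2}\Theta_*(j_\parallel)$. Since $\eta|Y_\parallel|^2\le\mathcal S(Y)\le K|h|^2/2\gamma$, we obtain in every sector

$$
\langle e^{(h,q)}\rangle\le\exp\left(2\varepsilon_L+K|h|^2/\gamma\right).
$$

Apply this to $\pm h$, with $h$ a sine or cosine wave normalized to $|h|^2=\gamma/K$. It gives $\langle|q_{\mathbf k}|^2\rangle\le CK/\gamma$, which is Theorem 1(d).

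To summarize, the half-filled charged lattice Bose gas has a supersolid phase, both in the link-current model and in the ground state of the rotor Hamiltonian. In the link-current model with small $\gamma$, superconductivity appears at $K$ of order one, while the charge order disappears only at $K$ of order $\ln(1/\gamma)$. We have not estimated the constants, and the theorems make no claim about a supersolid at the coupling simulated by SR. The order of the transitions, a proof of charge order away from half filling, and the boson Hubbard model at finite occupancy remain open.

---

[1] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] H. Matsuda and T. Tsuneto, Suppl. Prog. Theor. Phys. **46**, 411 (1970); K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. **10**, 655 (1973).

[3] E. Roddick and D. Stroud, Phys. Rev. B **48**, 16600 (1993).

[4] A. van Otterlo and K.-H. Wagenblast, Phys. Rev. Lett. **72**, 3598 (1994).

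[5] G. G. Batrouni, R. T. Scalettar, G. T. Zimanyi, and A. P. Kampf, Phys. Rev. Lett. **74**, 2527 (1995); P. Sengupta *et al.*, Phys. Rev. Lett. **94**, 207202 (2005); T. Ohgoe, T. Suzuki, and N. Kawashima, arXiv:1206.3670.

[6] E. S. Sørensen and E. Roddick, Phys. Rev. B **53**, R8867 (1996).

[7] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[8] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[9] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[10] A. Klein and J. F. Perez, Commun. Math. Phys. **147**, 241 (1992).

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 411 (1982).

[12] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[13] J. Fröhlich, R. B. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980).

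[14] M. Wallin, E. S. Sørensen, S. M. Girvin, and A. P. Young, Phys. Rev. B **49**, 12115 (1994).

[15] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[16] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[17] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[18] M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[19] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977); A. Messager, S. Miracle-Solé, and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[20] M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).

[21] P. Dario and W. Wu, *Massless phases for the Villain model in $d\ge3$*, arXiv:2002.02946.

[22] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).

[23] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
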